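\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Single-parameter universality of optimal paths\\in lattices with general disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the optimal paths produced by two different broad distributions of link weights. Scaling arguments and simulations have indicated that the statistics of the path length depend on the distribution only through the parameter $S=AL^{-1/\nu}$. We prove this for the square lattice, and show that it holds for the path itself. At any fixed $S$, two smooth distributions with the same $A$ give paths that differ in a mean fraction of at most $(\ln L)^C/A$ of their links. The fraction tends to zero in strong disorder, across the crossover, and in weak disorder up to $A^{1/7}$ crossover lengths. The proof rests on an inequality that holds on every network. For $d\ge3$ we derive universality from the percolation inequality $d\nu<3$, which the numerical exponents satisfy for $d=3,4,5$.
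\end{abstract}

\maketitle

Transport through a disordered medium often concentrates on the route of least total weight. Such optimal paths appear in polymers and spin systems~\cite{cieplak}, in resistor networks~\cite{strelniker,wu}, and in complex networks~\cite{braunstein}. In each case the links carry independent weights $w$ with a density $P(w)$ that depends on the application. It is therefore important to know which features of $P(w)$ affect the path.

The number of links $\ell$ on the path has two regimes. On a lattice of side $L$, simulations give $\ell\sim L$ in weak disorder, and $\ell\sim L^{d_{opt}}$ in strong disorder, where the path follows the minimal spanning tree~\cite{cieplak,porto}. Chen, L\'opez, Havlin and Stanley~\cite{chen} proposed that the whole distribution of $\ell$ is governed by
\begin{equation}
S=AL^{-1/\nu},\qquad A=\frac{p_c}{w_cP(w_c)},\qquad \int_0^{w_c}P(w)\,dw=p_c ,
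\label{S}
\end{equation}
where $p_c$ and $\nu$ are the threshold and correlation length exponent of percolation. They compared the two largest weights on the path and tested the outcome numerically. Later scaling theories traced the crossover to the red bonds of percolation and extended the numerical evidence~\cite{buldyrev,vc1,vc2}. Universality is exact in the infinite-disorder limit, where only the order of the weights matters~\cite{dobrin}. It has also been proved on the complete graph, on the weak side of the crossover~\cite{eckhoff}.

We know of no proof for the crossover on a lattice. The difficulty is that $A$ describes only the heaviest links of the path, whereas $\ell$ mostly counts links of negligible weight. Here we control links of all weights. We first bound the change of the optimal path on an arbitrary network by quantities of ordinary percolation, Eq.~(\ref{general}). We then prove, with no scaling assumption, that on the square lattice distributions with equal $A$ give the same path apart from a vanishing fraction of its links, Eq.~(\ref{square}). This implies the collapse of the length distributions at equal $L$, and bounds the corrections to it. Finally we treat $d\ge3$ under an explicit hypothesis on percolation, Eq.~(\ref{highd}).

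As in Ref.~\cite{chen}, each link $e$ receives an independent label $x_e$, uniform on $(0,1)$, and the weight $w_e=f(x_e)$ with $f$ increasing. With $\phi\equiv\ln f$ we have $A=p_c\phi'(p_c)$. Some smoothness is needed, because $A$ can be given any value by altering $P(w)$ on a set of arbitrarily small probability. We call the disorder \emph{regular} if
\begin{equation}
\phi'(x)\ge\frac{A}{B},\qquad \frac{|\phi''(x)|}{\phi'(x)}\le\frac{B}{x(1-x)}
\label{regular}
\end{equation}
for a fixed $B$. All the broad distributions of Ref.~\cite{chen} are regular (Table~\ref{tab}). Below, $c$ and $C$ are positive constants independent of $L$ and $A$, which may change from line to line, and $\asymp$ means equality up to such constants.

Consider a connected network with $m\ge2$ links and two disjoint sets of nodes, the terminals. Let $\gamma_0$ and $\gamma_1$ be the optimal paths between the terminals for $\phi_0$ and $\phi_1$, built from the same labels, and let $\ell_0,\ell_1$ be their lengths. Regarding paths as sets of links, we measure their difference by
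\begin{equation}
D\equiv1-\frac{|\gamma_0\cap\gamma_1|}{|\gamma_0\cup\gamma_1|}
\le\frac{|\gamma_0\setminus\gamma_1|}{\ell_0}+\frac{|\gamma_1\setminus\gamma_0|}{\ell_1}.
\label{D}
\end{equation}
This is the Jaccard distance, which obeys the triangle inequality~\cite{jaccard}. It controls the lengths, since $1-D\le\ell_1/\ell_0\le(1-D)^{-1}$.

Our basic tool is the threshold of a link, familiar from the isolation lemma~\cite{mvv} and from studies of the weights along optimal paths~\cite{damron}. Let $\theta_e$ be the least weight of a path avoiding $e$, minus the least weight of a path through $e$ with $w_e$ omitted. It does not depend on $x_e$. Let $y_e$ be the supremum of the $x$ with $f(x)<\theta_e$, or $0$ if there are none. When the other labels are fixed, the optimal path $\gamma$ is one fixed path through $e$ for all $x_e<y_e$, and one fixed path avoiding $e$ for all $x_e>y_e$. Ties have probability zero.

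Suppose that a link $g$ lies on $\gamma$ but not on the optimal path $\gamma'$ for other weights $w'$. Treat each terminal as one node, and follow $\gamma'$. At some point it passes from a node of $\gamma$ before $g$ to a node after $g$ without touching $\gamma$ in between. Call this detour $\beta$, and let $\alpha\ni g$ be the stretch of $\gamma$ that it bypasses. Replacing $\alpha$ by $\beta$ changes whether the path uses $e$, for each $e\in\alpha\cup\beta$. Also $w'(\beta)\le w'(\alpha)$. Hence
\begin{equation}
|w_e-\theta_e|\le w(\beta)-w(\alpha)\le\sum_{h\in\alpha\cup\beta}|w'_h-w_h|,\qquad e\in\alpha\cup\beta .
\label{detour}
\end{equation}

Next we introduce the percolation quantities. A link is $p$-open if $x_e\le p$, and these links form the $p$-clusters. A \emph{red bond} for two nodes of a $p$-cluster is a link whose removal from the cluster separates them. A $(p,q)$-\emph{chain} is a sequence of distinct $p$-clusters, each joined to the next by a $q$-open link.

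For now let $\phi_0,\phi_1$ be any continuous, piecewise $C^1$ functions on $[0,1]$ with $\phi_i'\ge a>0$. Put $\delta\equiv5\ln m/a$, so that raising a label by $\delta$ multiplies the weight by at least $m^5$. Choose levels $0<p_0<\dots<p_J=1$, with $J\ge3$ and gaps at least $\delta$. Choose numbers $K_j,R_j\ge1$, with $R_0=1$, for which the following event $\mathcal G$ has probability at least $1-m^{-2}$:
\begin{itemize}
\item No $p_2$-cluster touches more than $K_0$ links. Unless the terminals are single nodes, no $p_2$-cluster meets both.
\item For $1\le j<J$, no $(p_{j-1},p_{j+1})$-chain has more than $K_j$ clusters, and no two nodes of a $p_{j-1}$-cluster have more than $R_j$ red bonds.
\end{itemize}
The mismatch of the two distributions is measured by $\eta(x)\equiv|\ln[\phi_1'(x)/\phi_0'(x)]|$. We set
\begin{equation}
\eta_0\equiv\sup_x\eta(x),\qquad
\eta_j\equiv\frac{\eta_0}{m^{4}}+\sup_{p_{j-1}<x<p_{j+1}+\delta}\eta(x)\quad(j\ge1).
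\end{equation}

On $\mathcal G$, every $p_{j+1}$-open stretch $\sigma$ of an optimal path, $j\ge1$, has two properties:
\begin{itemize}
\item[$(i)$] If its heaviest link $e$ has $x_e>p_j$, then $w(\sigma)\le K_jw_e$.
\item[$(ii)$] Fewer than $K_j(R_j+1)$ of its links have $y_e>p_j$.
\end{itemize}
To see this, follow $\sigma$ from its first node to its last visit to the $p_{j-1}$-cluster of that node, cross one link, and repeat. The clusters so found form a chain. Thus $\sigma$ consists of at most $K_j$ pieces and $K_j-1$ joining links. Each piece is no heavier than a $p_{j-1}$-open path between its ends. Together the pieces weigh at most $mf(p_{j-1})<f(p_j)$, which gives $(i)$. If a link $e$ of a piece is not a red bond for the ends of the piece, we can replace the piece by a $p_{j-1}$-open path avoiding $e$. Then $\theta_e\le mf(p_{j-1})$ and $y_e<p_j$, which gives $(ii)$.

We now deform one distribution into the other through $\phi_\tau'=(\phi_0')^{1-\tau}(\phi_1')^{\tau}\ge a$, with $0\le\tau\le1$. Let $w$ and $w'$ be the weights at two values of $\tau$ a small distance $\Delta\tau$ apart. Assume that $\mathcal G$ holds and that $g\in\gamma\setminus\gamma'$. For small $\Delta\tau$ the detour satisfies $w(\alpha)\le w(\beta)\le2w(\alpha)$.

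If the heaviest link of $\alpha$ has its label in $(p_j,p_{j+1}]$ with $j\ge1$, call this link $e$. Otherwise put $j=0$ and let $e$ be the heaviest link of $\beta$. In the second case $\alpha\cup\beta$ is $p_2$-open and connected, so it has at most $K_0$ links. Using $(i)$ in the first case, we find in both cases that $w(\alpha)+w(\beta)\le3K_jw_e$, and that no link of $\alpha\cup\beta$ is heavier than $2mw_e$.

A common factor in the weights is irrelevant, so we rescale $w'$ to make $w'_e=w_e$. Integrating the change of $\phi_\tau'$ from $x_e$ to $x_h$ gives, for small $\Delta\tau$,
\begin{equation}
|w_h'-w_h|\le4\,\Delta\tau\,\bar\eta\,w_h\left|\ln(w_h/w_e)\right| ,
\end{equation}
where $\bar\eta$ is the supremum of $\eta$ between the two labels. Links with $w_h\ge m^{-5}w_e$ have $|x_h-x_e|\le\delta$ and $|\ln(w_h/w_e)|\le5\ln m$. Each other link has $w_h|\ln(w_h/w_e)|\le5m^{-5}w_e\ln m$. Equation~(\ref{detour}) therefore yields $|w_e-\theta_e|\le60K_j\eta_jw_e\,\Delta\tau\ln m$. Since $\phi_\tau'\ge a$,
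\begin{equation}
|x_e-y_e|\le\zeta_j\equiv120K_j\eta_j\,\Delta\tau\,\frac{\ln m}{a}.
\label{near}
\end{equation}

So $g$ can leave the path only if some link $e$ is very close to its threshold. Moreover, the pair $g,e$ satisfies the following event $E_j(g,e)$:
\begin{itemize}
\item For $j\ge1$: both links lie on $\gamma$, $y_e>p_j$, and all links of $\gamma$ from $g$ to $e$, apart from $e$ itself, are $p_{j+1}$-open.
\item For $j=0$: $g$ is a $p_2$-open link of $\gamma$, $e\notin\gamma$, $y_e\le p_2$, and $e$ touches the $p_2$-cluster of $g$ in the network without $e$.
\end{itemize}
Fix all labels except $x_e$. If $E_j$ can occur at all, it occurs on the whole interval $x_e<y_e$ for $j\ge1$, and on the whole interval $x_e>y_e$ for $j=0$. This interval has length at least $p_1(1-p_2)$, and $\gamma$ is constant on it. Condition~(\ref{near}) selects a part of length at most $\zeta_j$. Averaging over the labels gives
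\begin{equation}
\left\langle\mathbf 1_{\mathcal G}\frac{|\gamma\setminus\gamma'|}{\ell}\right\rangle
\le\sum_{j=0}^{J-1}\frac{\zeta_j}{p_1(1-p_2)}
\left\langle\frac1\ell\sum_{g\in\gamma}\sum_e\mathbf 1_{E_j(g,e)}\right\rangle .
\label{step}
\end{equation}
On $\mathcal G$ the sum over $e$ is at most $3K_jR_j$. For $j\ge1$ this follows from $(ii)$, applied to the longest $p_{j+1}$-open stretch around $g$, with the two adjacent links added. Off $\mathcal G$ the sum is at most $m$. Hence the last average is at most $4K_jR_j$, and the right side of Eq.~(\ref{step}) is at most $\Gamma\Delta\tau/2$, where
\begin{equation}
\Gamma\equiv\frac{10^3\ln m}{a\,p_1(1-p_2)}\sum_{j=0}^{J-1}\eta_jK_j^2R_j .
\label{Gamma}
\end{equation}
The same holds with $\gamma$ and $\gamma'$ exchanged. Adding the steps by the triangle inequality gives $\langle\mathbf 1_{\mathcal G}D\rangle\le\Gamma$.

Without the factor $1/\ell$, the argument gives $\langle\mathbf 1_{\mathcal G}|\gamma\setminus\gamma'|\rangle\le\Gamma\Delta\tau\langle\ell\rangle/2$. The quantity $H\equiv\langle\mathbf 1_{\mathcal G}\ell\rangle\ge1/2$ satisfies $H\le\langle\ell\rangle\le H+1/m\le2H$. A step in either direction thus lowers $H$ by at most $\Gamma H\Delta\tau$. Letting $\Delta\tau\to0$, we obtain for every network
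\begin{equation}
\langle D\rangle\le\Gamma+\frac1{m^{2}},\qquad
\left|\ln\frac{\langle\ell_1\rangle}{\langle\ell_0\rangle}\right|\le\Gamma+\frac2m .
\label{general}
\end{equation}

Equation~(\ref{Gamma}) shows why $A$ is the relevant parameter. At level $p$ one expects of order $|p-p_c|^{-1}$ red bonds~\cite{coniglio}. When $A_0=A_1$, the mismatch $\eta$ vanishes linearly at $p_c$ and cancels this divergence.

Next we make this precise for the $L\times L$ square lattice, where $p_c=1/2$. The terminals are two opposite edges or any two nodes, and both distributions are regular. Write $A=\min(A_0,A_1)$, $a=A/B$ and $\lambda=\ln L$, with $L$ large. All labels lie in $[m^{-4},1-m^{-4}]$ except with probability $2m^{-3}$, so we may continue each $\phi$ linearly outside this interval. Integrating Eq.~(\ref{regular}) then gives
\begin{equation}
\eta(x)\le|\ln(A_1/A_0)|+C\lambda|x-p_c| .
\label{eta}
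\end{equation}

Let $\pi(r,r')$ be the critical probability that four alternating open and closed arms cross a square annulus with radii $r\le r'$. Put $\pi(r)=\pi(1,r)$ and $s(r)=r^2\pi(r)$, and let $\xi(p)$ be the finite-size correlation length. We use the following established results of planar percolation~\cite{kesten,nolin,dm}.
\begin{itemize}
\item[(a)] $\pi(r,r')\asymp\pi(r')/\pi(r)$, and $\pi(r,r')\ge c(r/r')^{2-\kappa}$ for some $\kappa>0$. Hence $s(r')/s(r)\ge c(r'/r)^\kappa$ and $\sum_{1\le|z|\le r}\pi(|z|)\le Cs(r)$.
\item[(b)] $|p-1/2|\,s(\xi(p))\asymp1$.
\item[(c)] At level $p$, for $r'\le\xi(p)$, the four-arm probability is at most $C\pi(r,r')$. Open, closed and open arms cross a half-annulus with probability at most $C(r/r')^2$. An open path crosses the annulus with radii $r'/2$ and $r'$ with probability at most $1-c$.
\item[(d)] An open path for $p<1/2$, or a closed dual path for $p>1/2$, reaches distance $r$ from a given point with probability at most $C\exp[-cr/\xi(p)]$.
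\end{itemize}
By (b), $s(L)$ is the precise form of $L^{1/\nu}$. We therefore define
\begin{equation}
S\equiv\frac{A}{s(L)},\qquad L_\times\equiv\min\{r:s(r)\ge A\},\qquad Z\equiv\max\left(1,\frac{L}{L_\times}\right).
\end{equation}
Thus $L_\times$ is the crossover length $A^\nu$, and $Z$ is bounded at fixed $S$. The value of $\nu$ is never needed.

We start with percolation restricted to a square $Q$ of side $r\le\xi(p)$. Let $N$ be the number of red bonds for two nodes $v,v'$, with $N=0$ if they are not connected. We show that for every $k\ge1$
\begin{equation}
\langle N(N-1)\cdots(N-k+1)\rangle\le\left[Ck^5s(r)\right]^k .
\label{moments}
\end{equation}
The method of nested annuli follows Refs.~\cite{morrow,kiss}. Take an annulus with radii $\rho<\rho'$, centered on a red bond, with $v$ and $v'$ outside. Its part in $Q$ is crossed by two distinct open clusters. If the center is at distance $b$ from the boundary of $Q$, this requires four arms out to distance $\min(b,\rho')$, and three arms in a half-annulus beyond. By (a) and (c), the probability of two such crossings is at most $C\pi(\rho,\rho')$.

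Now fix $k$ links and mark one end of each. Begin with $k$ single-point groups and a root group $\{v,v'\}$, and repeatedly merge the two closest groups. Let $d_1,\dots,d_k$ be the merging distances, in the maximum norm and counted as at least $1$. A non-root group is created at a distance $d_-$ ($d_-=1$ for single points), and is absorbed at its distance $d_+$ from all other points. Around one of its points, draw the annulus with radii $2kd_-$ and $d_+/3$. These annuli are disjoint, because the group has diameter below $kd_-$.

If all $k$ links are red, each annulus has two distinct crossings. This has probability at most $Ck^2\pi(d_+)/\pi(d_-)$, and by (a) the bound also holds when the annulus is empty. In the product over the at most $2k$ groups, each merger leaves one factor $\pi(d_i)$. So all $k$ links are red with probability at most $(Ck^2)^{2k}\prod_i\pi(d_i)$. The mergers form one of at most $(k+1)^k$ forests rooted at $v$ and $v'$. Summing over positions from the leaves inward, with (a), gives Eq.~(\ref{moments}).

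The same moments control chains. Consider a $(p,q)$-chain of $k+1$ clusters in $Q$, with $v$ in the first cluster and $v'$ in the last. If its $k$ joining links were made $p$-open, all would be red for $v,v'$. Each of these labels falls in $(p,q]$ with probability $q-p$, and below $p$ with probability $p$. Therefore
\begin{equation}
\mathrm{Prob}(\text{a chain of $k+1$ clusters in }Q)\le\left(\frac{q-p}{p}\right)^k\sum_{v,v'}\left\langle\binom Nk\right\rangle .
\label{chain}
\end{equation}

We now choose the levels. Let $t$ be the smallest integer power of $2$ with $t\ge\max[\delta,1/s(L)]$. We may assume $t\le1/16$, since otherwise $A\le C\lambda$ and Eq.~(\ref{square}) below is trivial. The levels are the numbers $1/2\pm2^it$ in $[1/4,3/4]$, $i\ge0$, together with $1$. Then $J\le C\lambda$, $p_1=3/8$ and $p_2=7/16$. By (d), the first condition of $\mathcal G$ holds with $K_0=C\lambda^2$, except with probability $L^{-10}$.

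Fix $j\ge1$ and write $p=p_{j-1}$, $q=p_{j+1}$ and $\epsilon_j=q-p$. Let $r\le L$ be the largest integer with $\epsilon_js(r)\le\lambda^{-6}$, and suppose first that $r\ge100$. By (a) and (b), $r$ is below both $\xi(p)$ and $\xi(q)$. Take $k=\lceil20\lambda\rceil$ in Eqs.~(\ref{moments}) and (\ref{chain}). Except with probability $L^{-10}$, in every square of side $r$ all chains have at most $k$ clusters, and all pairs of nodes have at most $\lambda^Cs(r)$ red bonds. By (c) and the van den Berg--Kesten inequality~\cite{bk}, except with probability $L^{-10}$, no annulus with radii $r/20$ and $r/10$ has more than $C\lambda$ link-disjoint $q$-open crossings.

Cut a $q$-open self-avoiding path each time it has moved a distance $\lfloor r/3\rfloor$ from the previous cut. Each piece fits in a square of side $r$, and each piece but the last crosses one such annulus from a grid of spacing of order $r$. A path of diameter at most $2\Xi$ thus has at most $C\lambda(1+\Xi/r)^2$ pieces. We apply this to a path running through a chain, and to a $p$-open path between two nodes. Distinct clusters remain distinct within a square, and a red bond remains red for the ends of its piece. It remains to show that the links to be counted lie on at most two stretches of diameter at most $2\Xi$, for a suitable $\Xi$.

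If $q<1/2$, (d) allows $\Xi=C\lambda\xi(q)$, again except with probability $L^{-10}$. If $p<1/2<q$, we take $\Xi=L$. If $p>1/2$, we take $\Xi=C\lambda\xi(p)$, so that likewise no closed dual path has diameter above $\Xi/5$. Here we may assume $\Xi<L/2$, and then a $p$-cluster spans the lattice.

In this last case, consider a $p$-cluster of the lattice with at most one link deleted, and a connected set of nodes disjoint from it. They are separated by a dual circuit, or by a dual path ending on the boundary, that is closed apart from at most one link. So one of the two has diameter at most $\Xi$. It follows that a path through a chain has diameter at most $\Xi$ before it enters the spanning cluster and after it leaves. It also follows that every red bond cuts off an initial or final stretch of diameter at most $\Xi$.

By (a) and (b), $\Xi/r\le\lambda^C$ unless $p<1/2<q$, and $\Xi/r\le\lambda^CZ$ in that case. We may therefore take
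\begin{equation}
K_j=\lambda^CZ^2,\qquad R_j=\lambda^CZ^2/\epsilon_j .
\label{KR}
\end{equation}
If no $r\ge100$ qualifies, then $\epsilon_j\ge c\lambda^{-6}$ and $\Xi\le\lambda^CZ$. Equation~(\ref{KR}) then holds because the stretches contain at most $C\Xi^2$ links. The total probability of all the exceptions is below $m^{-2}$, as required.

Equation~(\ref{eta}) gives $\eta_j\le2|\ln(A_1/A_0)|+C\lambda\epsilon_j$ for $j\ge1$, and by construction $1/\epsilon_j\le s(L)$. Substituting into Eqs.~(\ref{Gamma}) and (\ref{general}), we arrive at our main result,
\begin{equation}
\langle D\rangle+\left|\ln\frac{\langle\ell_1\rangle}{\langle\ell_0\rangle}\right|
\le(\ln L)^C\,Z^6\left[\frac1A+\frac{|\ln(A_1/A_0)|}{S}\right]+\frac{C}{L^2},
\label{square}
\end{equation}
where $C$ depends only on $B$.

Let $A_0=A_1$ and $A,L\to\infty$. Since $L_\times\le CA^{1/\kappa}$, the right side tends to zero whenever $L\le L_\times A^{1/7}$. This range contains strong disorder, every fixed $S$, and weak disorder with $S$ decaying as a small power of $A$. Throughout it, $\langle\ell_1\rangle/\langle\ell_0\rangle\to1$, and $\ell_1/\ell_0\to1$ in probability. Whatever common scale is used to normalize the lengths, their distributions therefore have the same limits. The term $1/A$ bounds the effect of the shape of $P(w)$.

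We can also take $\phi_1=2\phi_0$ and keep doubling, with the same levels and the same event $\mathcal G$. The bounds on $\langle\mathbf 1_{\mathcal G}D\rangle$ form a geometric series. For $S\ge1$, the mean distance from the optimal path to the minimal spanning tree path is thus at most $(\ln L)^C/S+C/L^2$.

Next we consider paths between opposite faces of a cube in $d\ge3$ dimensions, where (a)--(d) are not available. We assume instead that there is a number $\nu<3/d$ with two properties:
\begin{itemize}
\item[(H1)] For $p<p_c$, nodes at distance $r$ are connected with probability at most $C\exp[-cr(p_c-p)^\nu]$.
\item[(H2)] At $p=p_c+L^{-1/\nu}$, the faces are connected with probability tending to $1$.
\end{itemize}
In the scaling theory of percolation, both hold for any $\nu$ above the correlation length exponent. The numerical exponents $0.88$, $0.69$ and $0.57$ for $d=3,4,5$~\cite{koza} lie below $1$, $3/4$ and $3/5$, but we do not prove the hypothesis. We show that it implies that two lattices with regular disorder can be sampled jointly so that
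\begin{equation}
\langle D\rangle\to0\qquad\text{if}\quad A_0=A_1\ge L^{\mu'}\ \text{ for some fixed }\mu'>d/3 .
\label{highd}
\end{equation}
Because $1/\nu>d/3$, this again covers the crossover and extends into weak disorder.

Choose $\mu$ with $d/3<\mu<\min(\mu',1/\nu)$, and put $\epsilon=L^{-\mu}$. Rescale both sets of weights so that $w_c=1$, and let $u\equiv(p_c/A)\ln w$. By Eq.~(\ref{regular}), near zero $u$ has density $1+O(|u|)$ and distribution function $F_i(u)=p_c+u+O(u^2)$, for both laws $i=0,1$. Define $t_j=-2^j\epsilon$ for $0\le j\le n$, with $|t_n|\asymp L^{-1/10}$. By (H1), except with probability $m^{-3}$, the clusters of links with $u\le t_j$ have diameter at most $C\lambda|t_j|^{-\nu}\ll L$ for every $j$. We call them $t_j$-clusters.

We first replace law $1$ by a hybrid. Its $\phi(x)$ equals $\phi_1(x)$ for $x\ge p_0\equiv F_1(t_n)$, and $\phi_0(xF_0(t_n)/p_0)$ for $x<p_0$. So it agrees with law $1$ above $t_n$, and conditionally on $u\le t_n$ it agrees with law $0$. To compare it with law $1$, apply Eq.~(\ref{general}) with $a=A/(2B)$ and the levels $p_0$, $p_0+\delta$, $p_0+2\delta$, $1$. We have $\eta_0\le C\lambda$, and (H1) allows $K_0=L^{3/10}$. The mismatch vanishes above $p_0$, so the trivial choice $K_j=R_j=m+1$ suffices for $j=1,2$. Hence $\Gamma\le C\lambda^2L^{3/5}/A\to0$.

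We then sample law $0$ and the hybrid in blocks, from heavy links to light ones. Stage $0$ has one block, the whole cube. Each link records $u$ if $t_1<u\le\epsilon$, and otherwise records only whether $u$ is above or below this range. At stage $j$, $1\le j<n$, each $t_{j-1}$-cluster is a block. Its links with $u\le t_j$ record $u$ if $u>t_{j+1}$, and otherwise record only that $u$ is lower.

If all earlier blocks containing a block gave identical records in the two lattices, we couple its records maximally, using fresh randomness. Given the record in one lattice, the other then matches it with probability $\min(1,\Lambda)$, where $\Lambda$ is the likelihood ratio. After a failure we sample independently. In the final blocks with no failure at any stage, we take the remaining weights equal, which the hybrid law permits. Each lattice has the correct distribution of independent weights.

The estimate of $\Lambda$ is of the kind used for the Harris criterion~\cite{ccfs}. Let $t=|t_j|$. For one link, the likelihood ratio is $1+O(t)$ on a set of probability $O(t)$, and $1+O(t^2)$ elsewhere. Since the ratio has mean $1$, its logarithm has mean and variance $O(t^3)$. For a block with $M$ recording links, Bernstein's inequality gives
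\begin{equation}
|\ln\Lambda|\le C\left(Mt^3+\sqrt{\lambda Mt^3}+\lambda t\right)
\end{equation}
except with probability $m^{-3}$. At stage $0$, $Mt^3\le CL^{d-3\mu}$. At later stages, $Mt^3\le C\lambda^dt^{3-d\nu}$. So with probability tending to $1$, every block of lattice $0$ has $|\ln\Lambda|\le L^{-c}$. Given such a lattice, the probability of a failure in any block containing a specified link $g$ is at most $nL^{-c}$.

With probability tending to $1$, lattice $0$ has two further properties. First, $|w_e-\theta_e|>m^{-2}w_e$ for all $e$, because a violation confines $x_e$ to an interval of length $Cm^{-2}/A$. Second, by (H2), links with $u\le\epsilon/2$ connect the faces. If stage $0$ matches, neither optimal path then uses a link with $u>\epsilon$.

Suppose that all blocks containing $g\in\gamma_0$ match, but that $g$ is not on the hybrid path. Let $e$ be the heaviest link of $\alpha\cup\beta$ in lattice $0$, and let $j<n$ be the smallest index with $u_e>t_j$. If $j\ge1$, then $\alpha$ does not span the cube, so $\alpha$ and $\beta$ share a node. For every $j$, therefore, $\alpha\cup\beta$ lies in the stage-$j$ block of $g$, where the two lattices differ only on links with $u\le t_{j+1}$. Equation~(\ref{detour}) gives
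\begin{equation}
m^{-2}w_e<|w_e-\theta_e|\le m\exp(At_{j+1}/p_c)\le m\,w_e\exp(-A\epsilon/p_c).
\end{equation}
This is impossible, since $A\epsilon\ge L^{\mu'-\mu}$. If there is no such $j$, all weights on $\alpha\cup\beta$ agree, and Eq.~(\ref{detour}) again gives a contradiction.

So, given lattice $0$, each link of $\gamma_0$ is lost with probability at most $nL^{-c}$. The construction is symmetric in the two lattices. Equation~(\ref{D}) and the triangle inequality now prove Eq.~(\ref{highd}).

Finally we check that the usual distributions are regular. Table~\ref{tab} lists the three broad families of Ref.~\cite{chen} and two more from Ref.~\cite{vc2}. In each row $\min\phi'\ge A/B$, with $B$ depending only on $p_c$, and the last column is at most $1/[x(1-x)]$ in absolute value. For the lognormal this is the Gaussian tail bound $\min(x,1-x)\le\exp(-z^2/2)/(\sqrt{2\pi}|z|)$. For the Weibull it follows from $y\ge x$. On the square lattice, for example, the inverse distribution with $a=2A$, the power law with $\Delta=1$ and $a=A$, and the lognormal with $\sigma=A\sqrt{2/\pi}$ give asymptotically the same path.

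In summary, we have proved that on the square lattice a regular weight distribution affects the optimal path only through $A$, up to the error in Eq.~(\ref{square}). This establishes the independence of the length statistics from the form of $P(w)$ proposed in Ref.~\cite{chen}, and extends it to almost every link of the path. Equation~(\ref{general}) reduces the same question on any network to estimates for ordinary percolation. For $d\ge3$ our conclusion is conditional on (H1) and (H2).

We have compared distributions at equal $L$, and have neither used nor proved the existence of $d_{opt}$. Our bounds also do not reach $L\to\infty$ at fixed $A$. We conjecture that the two paths separate in that limit, but that the ratio of their lengths still tends to $1$ as $A$ grows.

\begin{table}[h!]
\caption{Regular disorder distributions. Here $a$, $\sigma$ and $0<\Delta\le1$ are parameters, $z$ is the standard normal quantile of $x$, and $y=-\ln(1-x)$. The values at $x=p_c$ are $z_c$ and $y_c$.}
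\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Name & $f(x)$ & $A$ & $\min\phi'$ & $\phi''/\phi'$\\
\hline
Inverse & $\exp(ax)$ & $ap_c$ & $a$ & $0$\\
Power law & $(1-\Delta+\Delta x)^a$ & $\frac{a\Delta p_c}{1-\Delta+\Delta p_c}$ & $a\Delta$ & $-\frac{\Delta}{1-\Delta+\Delta x}$\\
Lognormal & $\exp(\sigma z)$ & $\sqrt{2\pi}\,\sigma p_c\exp(z_c^2/2)$ & $\sqrt{2\pi}\,\sigma$ & $\sqrt{2\pi}\,z\exp(z^2/2)$\\
Pareto & $(1-x)^{-a}$ & $\frac{ap_c}{1-p_c}$ & $a$ & $\frac1{1-x}$\\
Weibull & $y^a$ & $\frac{ap_c}{(1-p_c)y_c}$ & $a\exp(1)$ & $\frac{y-1}{(1-x)y}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
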